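\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Kem}{Kem}

\begin{document}

\title{\textbf{Hardness of Ancestral Genome Reconstruction\\ under Tandem Duplication and Random Loss}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gene orders, notably those of mitochondria, evolve by tandem duplication followed by the loss of one copy of each duplicated gene. Reconstructing an ancestor under this mutation is a median problem: find the gene order from which $k$ given ones can be derived most cheaply. For the model in which every mutation has unit cost, Chaudhuri, Chen, Mihaescu and Rao gave an approximation with additive error $O(\log\log n)$ in 2006, but the complexity of the problem was not determined. We prove that it is NP-hard for every fixed $k\ge 2$. We also show that, up to an additive constant and a polynomial change of input size, its best achievable additive error is the logarithm of the best approximation ratio for directed feedback vertex set. By a recent hardness result for that problem, no constant additive error is achievable unless $\mathrm{P}=\mathrm{NP}$, even for two genomes. In contrast, a common descendant of two genomes can be found within one mutation of the optimum. Finally, when a mutation of length $\ell$ costs $\alpha^\ell$, we prove NP-hardness for every $\alpha>1$ and every $k\ge3$.
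\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} order of the genes along a chromosome changes slowly, which makes it useful for inferring ancient evolutionary relationships. One mechanism of change is \emph{tandem duplication and random loss} (TDRL). A segment of genes is copied next to itself, and one of the two copies of each gene subsequently disappears. For example, duplicating $2345$ in $123456$ gives $1\,2345\,2345\,6$, and losses may then leave $1\,35\,24\,6$. This mechanism accounts for many of the rearrangements observed in animal mitochondrial genomes \cite{Boo00,SanGowZarWil06}.

The basic task in reconstructing a history of rearrangements is the \emph{median problem}. We are given $k$ present-day genomes, and seek an ancestor whose average distance to them is least. For breakpoints and for reversals, this problem is NP-hard for three genomes \cite{PeeSha98,Cap03}. For two genomes it is trivial under any metric, since either input is then a median. A TDRL, however, usually cannot be undone by another one. The resulting distance is asymmetric, and the best ancestor of two genomes need not be either of them.

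The algorithmic study of TDRLs was initiated by Chaudhuri, Chen, Mihaescu and Rao \cite{ChaCheMihRao06}, who charge $\alpha^\ell$ for a mutation that duplicates $\ell$ genes. For $\alpha\ge2$ they showed that the distance is proportional to the Kendall distance, so that the median problem is Kemeny rank aggregation. The latter is NP-hard for four rankings \cite{DwoKumNaoSiv01,BieBraDen09} and, as shown recently, for three \cite{Pet26,Mad26}. For $\alpha=1$, the model of whole-genome duplication and loss, they found a formula for the distance and approximated the median within an additive error of $O(\log\log n)$, where $n$ is the number of genes. We know of no earlier hardness result for the median with $1\le\alpha<2$, for any number of genomes. Subsequent work on TDRLs has treated duplications of bounded length \cite{BouRos09}, the enumeration of sorting operations \cite{Beretal11}, and error correction \cite{KovBrdCrn19}. The NP-hardness of the tandem-duplication distance \cite{LafZhuZou20} concerns a different model, in which nothing is lost.

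We first prove that the unit-cost median problem is NP-hard, already for two genomes. The difficulty lies in the coarseness of the objective. Each distance is a rounded logarithm, so the total for two genomes takes only $O(\log n)$ values. Moreover, the logarithm is concave, which favors ancestors that lie very close to one of the inputs. We use one gadget to exclude such ancestors, and another to magnify the size of a feedback vertex set until it shows in the logarithm.

The same construction, with different parameters, turns an additive error of $c$ for the median into an approximation ratio of $12\cdot2^c$ for directed feedback vertex set. Conversely, a ratio of $\gamma$ gives an additive error of $\log_2\gamma+1$. Hence the two approximation problems are equivalent. In particular, an additive error of $o(\log\log n)$ for two genomes would give a ratio of $(\log\nu)^{o(1)}$ on digraphs with $\nu$ vertices, whereas the classical guarantee is $O(\log\nu\log\log\nu)$ \cite{Sey95,EveNaoSchSud98}.

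Lastly, we consider length-dependent costs, and transfer the hardness of Kemeny aggregation to every $\alpha>1$. This does not require a formula for the distance, and we know of none when $1<\alpha<2$.

Section~\ref{sec:prel} fixes notation. Sections~\ref{sec:exact} and~\ref{sec:approx} treat exact and approximate unit-cost medians, respectively. Section~\ref{sec:alpha} treats $\alpha>1$, and Section~\ref{sec:conc} lists the questions that remain.

\section{Preliminaries}\label{sec:prel}

We write $[r]=\{1,\dots,r\}$, and all logarithms are to base $2$. Let $\Gamma$ be a set of $n$ \emph{genes}. A \emph{genome} is a word in which each gene of $\Gamma$ occurs exactly once. For a word $v$ and a set $S\subseteq\Gamma$, let $v_S$ be the subsequence of $v$ formed by its letters in $S$. A \emph{TDRL of length $\ell$} is a transformation
\[
uvw\ \Longrightarrow\ u\,v_S\,v_{\Gamma\setminus S}\,w,\qquad |v|=\ell,\quad S\subseteq\Gamma .
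\]
For a fixed real $\alpha\ge1$, its cost is $\alpha^\ell$. We denote by $d_\alpha(\sigma,\pi)$ the least total cost of a sequence of TDRLs leading from $\sigma$ to $\pi$.

\begin{definition}
For genomes $\pi_1,\dots,\pi_k$ over $\Gamma$, let
\[
\cost_\alpha(\sigma)=\frac1k\sum_{i=1}^k d_\alpha(\sigma,\pi_i),
\qquad
\Med_\alpha=\min_\sigma\cost_\alpha(\sigma),
\]
where $\sigma$ ranges over all genomes over $\Gamma$. A genome attaining the minimum is a \emph{median}. An algorithm has \emph{additive error} $c(n)$ if it always returns a genome of cost at most $\Med_\alpha+c(n)$.
\end{definition}

We omit the subscript when $\alpha=1$.

Write $x<_\sigma y$ if $x$ precedes $y$ in $\sigma$. A \emph{descent} of a word $w$, relative to $\sigma$, is a pair of adjacent letters $xy$ of $w$ with $y<_\sigma x$. Let $\des_\sigma(w)$ be the number of descents. They cut a non-empty word $w$ into
\[
\rho_\sigma(w)=\des_\sigma(w)+1
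\]
increasing \emph{runs}. If $x$ precedes $y$ in $w$ and $y<_\sigma x$, then the segment of $w$ from $x$ to $y$ contains a descent.

The next formula is from \cite{ChaCheMihRao06}. It is equivalent to the description of riffle shuffles by rising sequences \cite{BayDia92}. We recall its short proof.

\begin{lemma}\label{lem:dist}
For all genomes $\sigma$ and $\pi$, we have $d(\sigma,\pi)=\lceil\log\rho_\sigma(\pi)\rceil$.
\end{lemma}
\begin{IEEEproof}
By adding the letters of $u$ to $S$ and removing those of $w$, we may regard any TDRL as acting on the whole genome. It then splits each run into at most two increasing segments, so the number of runs at most doubles. This gives the lower bound.

Now suppose $\rho_\sigma(\pi)\le2^t$. Number the runs of $\pi$ from $0$, and label each gene by the $t$-bit number of its run. Stably sorting $\sigma$ by label produces $\pi$. Radix sort does this in $t$ passes, each of which is a TDRL.
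\end{IEEEproof}

\begin{example}
Let $\pi_1=0246813579$ and $\pi_2=0145892367$. Then $\rho_{\pi_1}(\pi_2)=5$ and $\rho_{\pi_2}(\pi_1)=6$, so taking either input as the ancestor requires three mutations. Relative to $\sigma=0123456789$ both inputs have two runs, and two mutations suffice in total.
\end{example}

A \emph{feedback vertex set} of a digraph $G$ is a set of vertices meeting every directed cycle. Its least size is denoted by $\tau(G)$. Deciding whether $\tau(G)\le K$ is NP-complete \cite{Kar72}. In our reductions, $G$ has $\nu\ge2$ vertices, $m\le\nu^2$ arcs and at least one directed cycle, and we write $\tau=\tau(G)\ge1$.

\section{Unit-Cost Medians}\label{sec:exact}

In this section we prove that the unit-cost median problem is NP-hard. Each of our two gadgets is a pair of words on the same genes, and the two words will be placed in different genomes.

The first gadget forces a prescribed number of descents in one word, on pain of a very large number in the other. For integers $R\ge2$ and $B\ge1$, put $L=B(R-1)+1$, and take the cells of the array $[R]\times[L]$ as genes. Let $X$ list the cells row by row, and let $Y$ list them column by column:
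\[
X=\prod_{i=1}^R\prod_{j=1}^L(i,j),\qquad Y=\prod_{j=1}^L\prod_{i=1}^R(i,j).
\]
Here and below, products of words are concatenations. We call $(X,Y)$ the \emph{array gadget}.

\begin{lemma}\label{lem:array}
The array gadget has the following properties.
\begin{enumerate}
\item For $\sigma=Y$ we have $\rho_\sigma(X)=R$ and $\rho_\sigma(Y)=1$.
\item For every $\sigma$, either $\des_\sigma(X)\ge R-1$ or $\des_\sigma(Y)\ge B$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Relative to $Y$, each row is increasing and each change of row is a descent. This proves the first claim.

For the second, consider the $(R-1)(L-1)$ pairs of genes
\[
\{(i,j+1),\,(i+1,j)\},\qquad i\in[R-1],\ j\in[L-1].
\]
In $X$, the gene $(i,j+1)$ comes exactly $L-1$ positions before $(i+1,j)$. In $Y$, it comes exactly $R-1$ positions after $(i+1,j)$. Thus $\sigma$ disagrees on this pair with one of the two words, and that word has a descent between the two genes. A descent of $X$ lies between at most $L-1$ pairs of positions at distance $L-1$. Likewise, a descent of $Y$ accounts for at most $R-1$ pairs. Therefore
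\[
(L-1)\des_\sigma(X)+(R-1)\des_\sigma(Y)\ge(R-1)(L-1).
\]
If $\des_\sigma(X)\le R-2$, it follows that $\des_\sigma(Y)\ge(L-1)/(R-1)=B$.
\end{IEEEproof}

The second gadget encodes a digraph $G$, and has two positive integer parameters, $M$ and $N$. It consists of $N$ \emph{layers}. Layer $h\in[N]$ has two genes, $e^-_{j,h}$ and $e^+_{j,h}$, for each arc $e$ and each $j\in[M]$. As in the usual passage from feedback vertices to feedback arcs \cite{Kar72}, we divide each vertex $v$ into an incoming part and an outgoing part:
\begin{itemize}
\item $I_{v,h}$ lists the genes $e^+_{j,h}$ for all arcs $e$ entering $v$ and all $j\in[M]$;
\item $O_{v,h}$ lists the genes $e^-_{j,h}$ for all arcs $e$ leaving $v$ and all $j\in[M]$.
\end{itemize}
The order within each list is fixed arbitrarily. Put $W_{v,h}=I_{v,h}O_{v,h}$, and define
\[
P=\prod_{v}\ \prod_{h=1}^N W_{v,h},
\qquad
Q=\prod_{e}\ \prod_{j=1}^M\ \prod_{h=1}^N e^-_{j,h}\,e^+_{j,h}.
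\]
Every gene occurs once in $P$ and once in $Q$. We call $(P,Q)$ the \emph{graph gadget}. The layer index varies fastest in both words. As a result, the cost of breaking the cycles of $G$ is multiplied by $N$, while the cost of passing from one vertex or arc to the next is not.

Given an order $\sigma$ of the genes, define for each layer $h$
\begin{align*}
S_h&=\{v \mid W_{v,h}\text{ has a descent}\},\\
q_h&=\bigl|\{(e,j)\mid e^+_{j,h}<_\sigma e^-_{j,h}\}\bigr|.
\end{align*}
These definitions involve disjoint segments of $P$ and of $Q$, so
\begin{equation}\label{eq:layers}
\des_\sigma(P)\ge\sum_{h=1}^N|S_h|,\qquad \des_\sigma(Q)\ge\sum_{h=1}^Nq_h .
\end{equation}

\begin{lemma}\label{lem:graph}
The graph gadget has the following properties.
\begin{enumerate}
\item Some $\sigma$ satisfies $\rho_\sigma(P)\le N\tau+\nu$ and $\rho_\sigma(Q)\le mM$.
\item For every $\sigma$ and every $h$, if $q_h<M$ then $S_h$ is a feedback vertex set of $G$.
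\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $S$ be a feedback vertex set of size $\tau$. The order $\sigma$ lists layers $1,\dots,N$ in turn. Within layer $h$, it lists first the words $O_{v,h}$ with $v\in S$, then the words $W_{v,h}$ with $v\notin S$ in a topological order of $G-S$, and last the words $I_{v,h}$ with $v\in S$.

For every arc $e$ we have $e^-_{j,h}<_\sigma e^+_{j,h}$. This is clear if an endpoint of $e$ lies in $S$, and otherwise it follows from the topological order. Hence each of the $mM$ words $\prod_h e^-_{j,h}e^+_{j,h}$ is increasing, and $\rho_\sigma(Q)\le mM$. For $v\notin S$, the word $\prod_hW_{v,h}$ is increasing. For $v\in S$, its only possible descents are between $I_{v,h}$ and $O_{v,h}$, so it has at most $N+1$ runs. Summing over $v$ gives $\rho_\sigma(P)\le N\tau+\nu$.

For the second claim, suppose $q_h<M$. Then every arc $e$ has an index $j$ with $e^-_{j,h}<_\sigma e^+_{j,h}$. Fix one such index for each arc, and call the two genes $e^-$ and $e^+$. Suppose that $e_1,\dots,e_r$ is a directed cycle avoiding $S_h$, and put $e_{r+1}=e_1$. Let $v$ be the head of $e_i$, which is also the tail of $e_{i+1}$. In $W_{v,h}$ the gene $e_i^+$ precedes $e_{i+1}^-$, and this word has no descent. Thus $e_i^+<_\sigma e_{i+1}^-$. We obtain
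\[
e_1^-<_\sigma e_1^+<_\sigma e_2^-<_\sigma\dots<_\sigma e_r^+<_\sigma e_1^-,
\]
which is impossible.
\end{IEEEproof}

\begin{example}
Let $G$ have the two arcs $e=(u,v)$ and $f=(v,u)$. Take $M=1$ and $N=2$, and suppress the index $j$. Then
\begin{align*}
P&=f_1^+e_1^-\ f_2^+e_2^-\ \ e_1^+f_1^-\ e_2^+f_2^-,\\
Q&=e_1^-e_1^+\ e_2^-e_2^+\ \ f_1^-f_1^+\ f_2^-f_2^+ .
\end{align*}
The feedback vertex set $\{u\}$ gives $\sigma=e_1^-e_1^+f_1^-f_1^+\,e_2^-e_2^+f_2^-f_2^+$, for which $\rho_\sigma(P)=4$ and $\rho_\sigma(Q)=2$.
\end{example}

We combine two copies of each gadget, so that the two genomes play symmetric roles.

\begin{construction}\label{con:main}
Given $G$ and integers $k\ge2$, $R\ge2$ and $B\ge1$, set
\[
M=2\nu^3,\qquad N=\nu+mM+2 .
\]
Take graph gadgets $(P,Q)$ and $(P',Q')$, and array gadgets $(X,Y)$ and $(X',Y')$, on four disjoint sets of genes. Let
\[
\pi=P\,Q'\,X\,Y',\qquad \pi'=P'\,Q\,X'\,Y .
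\]
The instance consists of $\lceil k/2\rceil$ copies of $\pi$ and $\lfloor k/2\rfloor$ copies of $\pi'$.
\end{construction}

The instance can be written down in time polynomial in $k$, $\nu$, $R$ and $B$. For every $\sigma$, the quantity $\cost(\sigma)$ is a weighted average of $d(\sigma,\pi)$ and $d(\sigma,\pi')$ in which both weights are at least $1/3$.

\begin{lemma}\label{lem:main}
The instance of Construction~\ref{con:main} has the following properties.
\begin{enumerate}
\item For some $\sigma$, both $\rho_\sigma(\pi)$ and $\rho_\sigma(\pi')$ are at most $R+N(\tau+1)-1$.
\item If $\cost(\sigma)\le\frac13\log B$, then
\begin{equation}\label{eq:lower}
\begin{aligned}
\rho_\sigma(\pi)&\ge R+\des_\sigma(P)+\des_\sigma(Q'),\\
\rho_\sigma(\pi')&\ge R+\des_\sigma(P')+\des_\sigma(Q).
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Concatenate the four orders supplied by the first claims of Lemmas~\ref{lem:array} and~\ref{lem:graph}. The number of runs is subadditive under concatenation of words, so each of $\pi$ and $\pi'$ has at most
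\[
(N\tau+\nu)+mM+R+1=R+N(\tau+1)-1
\]
runs.

If $\cost(\sigma)\le\frac13\log B$, then both distances are at most $\log B$. By Lemma~\ref{lem:dist}, both genomes have at most $B$ runs, and so $Y$ and $Y'$ have fewer than $B$ descents. By Lemma~\ref{lem:array}, each of $X$ and $X'$ has at least $R-1$ descents. Adding the descents in the other segments gives \eqref{eq:lower}.
\end{IEEEproof}

It remains to choose $R$ so that the threshold between feedback vertex sets of sizes $K$ and $K+1$ falls at a power of two.

\begin{theorem}\label{th:exact}
For every fixed $k\ge2$, it is NP-complete to decide, given $k$ genomes and an integer $t$, whether $\Med\le t$.
\end{theorem}
\begin{IEEEproof}
The problem is in NP by Lemma~\ref{lem:dist}. For hardness, let $G$ and $K$ be given, where we may assume $1\le K<\nu$. With $N$ as in Construction~\ref{con:main}, let $t$ be the least integer such that $2^{t-1}\ge N(K+1)$. Apply the construction with
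\[
R=2^t-N(K+1)+1,\qquad B=2^{3t}.
\]
Then $R>2^{t-1}$. Since $2^t<4N(K+1)$, the instance has polynomial size. We claim that $\Med\le t$ if and only if $\tau\le K$.

If $\tau\le K$, Lemma~\ref{lem:main} gives an order relative to which both genomes have at most $R+N(K+1)-1=2^t$ runs. Its cost is at most $t$.

Conversely, suppose $\cost(\sigma)\le t=\frac13\log B$. Then \eqref{eq:lower} holds. In particular, both genomes have more than $2^{t-1}$ runs, so both distances are at least $t$. Since their weighted average is at most $t$, both equal $t$, and both genomes have at most $2^t$ runs. Adding the two inequalities in \eqref{eq:lower} gives
\[
\des_\sigma(P)+\des_\sigma(Q)+\des_\sigma(P')+\des_\sigma(Q')\le2(2^t-R)<2N(K+1).
\]
The two graph gadgets have $2N$ layers in all. By \eqref{eq:layers}, one of these layers satisfies $|S_h|+q_h\le K$. As $K<M$, Lemma~\ref{lem:graph} shows that $S_h$ is a feedback vertex set, and hence $\tau\le K$.
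\end{IEEEproof}

The repetition of genomes for $k>2$ is inessential. To make the inputs distinct, append to the $i$th genome the $i$th cyclic shift of a fixed word on $k$ new genes. This cannot lower the number of runs, and it adds at most two runs in the first claim of Lemma~\ref{lem:main}. After increasing $N$ by $2$, the proofs in this section and the next apply unchanged.

\section{Approximate Unit-Cost Medians}\label{sec:approx}

Because distances are logarithms, an additive error for the median corresponds to a multiplicative error in the number of runs. We now show that this ties the median problem to feedback vertex set in both directions. Throughout the section, $k\ge2$ is fixed, algorithms run in polynomial time, and the functions $c\ge0$ and $\gamma\ge1$ are non-decreasing.

\begin{theorem}\label{th:gap}
There is a polynomial $p$ with the following property. If the median of $k$ genomes can be approximated with additive error $c(n)$, then minimum feedback vertex set on digraphs with $\nu$ vertices can be approximated within the ratio $12\cdot2^{c(p(\nu))}$.
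\end{theorem}
\begin{IEEEproof}
Apply Construction~\ref{con:main} with
\[
R=N,\qquad B=(\nu N)^3 .
\]
The number of genes is at most $p(\nu)$ for a fixed polynomial $p$. By Lemma~\ref{lem:main}, and since $\tau\ge1$,
\begin{equation}\label{eq:medupper}
\Med\le\lceil\log(N(\tau+2))\rceil\le\log(6N\tau).
\end{equation}

Let $\sigma$ be any genome. Consider the sets $S_h$ of all the layers with $q_h<M$, in both graph gadgets, together with the set of all vertices of $G$. By Lemma~\ref{lem:graph}, each of them is a feedback vertex set. Output a smallest one, and let $s\le\nu$ be its size. We claim that
\begin{equation}\label{eq:costlower}
\cost(\sigma)\ge\log(Ns/2).
\end{equation}
If $\cost(\sigma)>\frac13\log B=\log(\nu N)$, there is nothing to prove. Otherwise \eqref{eq:lower} holds, so both genomes have at least $N$ runs. There are two cases.

\emph{Case 1: in one of the graph gadgets, at least $N/2$ layers have $q_h\ge M$.} By \eqref{eq:layers}, one of the genomes has at least $MN/2=\nu^3N$ runs. Its weight is at least $1/3$, and therefore
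\[
\cost(\sigma)\ge\log N+\tfrac13\log\nu^3=\log(\nu N)\ge\log(Ns/2).
\]

\emph{Case 2: in each graph gadget, more than $N/2$ layers have $q_h<M$.} Each of these layers has $|S_h|\ge s$. By \eqref{eq:layers}, both $P$ and $P'$ have at least $Ns/2$ descents. Hence both distances are at least $\log(Ns/2)$.

This proves \eqref{eq:costlower}. If $\sigma$ is the output of the approximation algorithm, then \eqref{eq:medupper} and \eqref{eq:costlower} give
\[
\log(Ns/2)\le\log(6N\tau)+c(p(\nu)),
\]
that is, $s\le12\cdot2^{c(p(\nu))}\tau$.
\end{IEEEproof}

A recent preprint \cite{OAI26} proves that approximating minimum feedback vertex set within any fixed constant factor is NP-hard, even on unweighted digraphs. The same conclusion was previously known under the Unique Games Conjecture \cite{Guretal11,Sve13}. The following corollary is our only use of these results.

\begin{corollary}\label{cor:const}
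Unless $\mathrm{P}=\mathrm{NP}$, there is no constant $c$ for which the median of $k$ genomes can be approximated with additive error $c$.
\end{corollary}

We turn to the converse of Theorem~\ref{th:gap}. An additive error of $O(\log\log n)$, and the use of feedback arcs to obtain it, are due to \cite{ChaCheMihRao06}. We give the argument in a form that shows Theorem~\ref{th:gap} to be tight.

\begin{theorem}\label{th:converse}
If minimum feedback vertex set on digraphs with $\nu$ vertices can be approximated within the ratio $\gamma(\nu)$, then the median of $k$ genomes can be approximated with additive error $\log\gamma(2kn^2)+1$.
\end{theorem}
\begin{IEEEproof}
Let $\sigma^*$ be a median, $t_i=d(\sigma^*,\pi_i)$, and $T=\lceil\log n\rceil$. Since $0\le t_i\le T$, we may try all $(T+1)^k$ possible tuples and return the best genome found. We therefore assume that $t_1,\dots,t_k$ are known.

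Form a directed multigraph $H$ on $\Gamma$, with an arc from $x$ to $y$ of weight $2^{T-t_i}$ for each $i$ and each adjacent pair $xy$ in $\pi_i$. Next form a digraph $D$. An arc of $H$ of weight $w$ is represented in $D$ by $w$ vertices, and every representative of $a$ points to every representative of $a'$ whenever the head of $a$ is the tail of $a'$. Then $D$ has at most $2kn^2$ vertices. Write $\gamma=\gamma(2kn^2)$.

Deleting the arcs that are descents relative to $\sigma^*$ makes $H$ acyclic, so deleting their representatives makes $D$ acyclic. Hence
\[
\tau(D)\le\sum_{i=1}^k(2^{t_i}-1)2^{T-t_i}.
\]
Compute a feedback vertex set of $D$ of size at most $\gamma\tau(D)$, and delete from $H$ each arc all of whose representatives belong to it. The deleted arcs have total weight at most $\gamma\tau(D)$, and the remaining multigraph is acyclic. Let $\sigma$ be a topological order of it. Every descent of an input genome relative to $\sigma$ is a deleted arc, so
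\[
\sum_{i=1}^k2^{-t_i}\des_\sigma(\pi_i)\le\gamma\sum_{i=1}^k(1-2^{-t_i}).
\]
As $\gamma\ge1$, this implies $\sum_i2^{-t_i}\rho_\sigma(\pi_i)\le\gamma k$. By Lemma~\ref{lem:dist} and the concavity of the logarithm,
\[
\cost(\sigma)-\Med\le1+\frac1k\sum_{i=1}^k\log\frac{\rho_\sigma(\pi_i)}{2^{t_i}}\le1+\log\gamma .
\]
\end{IEEEproof}

Corollary~\ref{cor:const} depends on the direction of evolution. If we ask for a common descendant of two genomes, a constant additive error is attainable.

\begin{theorem}\label{th:desc}
Given $\pi_1$ and $\pi_2$, one can find in polynomial time a genome $\sigma$ for which $d(\pi_1,\sigma)+d(\pi_2,\sigma)$ exceeds its least possible value by at most $1$.
\end{theorem}
\begin{IEEEproof}
Let $\sigma^*$ be optimal, and put $r=\rho_{\pi_1}(\sigma^*)$ and $r'=\rho_{\pi_2}(\sigma^*)$. By trying both orders of the inputs and all $r\in[n]$, we may assume that $r\le r'$ and that $r$ is known.

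Consider the bipartite graph on two copies of $\Gamma$ in which $x$ on the left is joined to $y$ on the right whenever $x<_{\pi_1}y$. Give this edge weight $1$ if $y<_{\pi_2}x$, and weight $0$ otherwise. By reading an edge as ``$y$ follows $x$,'' we identify the matchings of size $n-r$ with the partitions of $\pi_1$ into $r$ non-empty subsequences. The weight of a matching is the total number of descents of these subsequences relative to $\pi_2$.

The runs of $\sigma^*$ relative to $\pi_1$ give such a matching of weight at most $r'-1$. Compute a minimum-weight matching of size $n-r$, and let $\sigma$ be the concatenation of its subsequences. Then $\rho_{\pi_1}(\sigma)\le r$, and
\[
\rho_{\pi_2}(\sigma)\le1+(r'-1)+(r-1)\le2r'.
\]
The claim follows from Lemma~\ref{lem:dist}.
\end{IEEEproof}

\section{Length-Weighted Medians}\label{sec:alpha}

We now fix $\alpha>1$. Let $\kappa(\sigma,\pi)$ be the Kendall distance, that is, the number of pairs of genes that $\sigma$ and $\pi$ order differently. The \emph{Kemeny score} of $\pi_1,\dots,\pi_k$ is
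\[
\Kem=\min_\sigma\sum_{i=1}^k\kappa(\sigma,\pi_i).
\]
Computing it is NP-hard for $k=3$ \cite{Pet26,Mad26} and for $k=4$ \cite{DwoKumNaoSiv01,BieBraDen09}. Adding a genome and its reversal raises the score by exactly $\binom n2$, so it is NP-hard for every fixed $k\ge3$.

A TDRL of length $\ell$ changes the order of a pair only if both genes lie in the duplicated segment and exactly one lies in $S$. It therefore changes at most $\lfloor\ell^2/4\rfloor$ pairs. Since $\alpha>1$, the minimum
\[
\eta=\min_{\ell\ge2}\frac{\alpha^\ell}{\lfloor\ell^2/4\rfloor}
\]
is attained at some $\ell_0$, and
\begin{equation}\label{eq:kendall}
d_\alpha(\sigma,\pi)\ge\eta\,\kappa(\sigma,\pi).
\end{equation}
This bound becomes tight when each gene is replaced by a block of a suitable constant length. Put
\[
\ell_1=\lfloor\ell_0/2\rfloor,\qquad \ell_2=\lceil\ell_0/2\rceil,\qquad b=\ell_1\ell_2,
\]
so that $\alpha^{\ell_0}=\eta b$. For a genome $\pi$ over $\Gamma$, let $\hat\pi$ be the genome over $\Gamma\times[b]$ obtained by replacing each gene $x$ by the block $(x,1)\cdots(x,b)$.

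\begin{lemma}\label{lem:blocks}
Every median $\omega$ of $\hat\pi_1,\dots,\hat\pi_k$ under $d_\alpha$ satisfies
\[
\sum_{i=1}^k\kappa(\omega,\hat\pi_i)=b^2\Kem,
\]
where $\Kem$ is the Kemeny score of $\pi_1,\dots,\pi_k$.
\end{lemma}
\begin{IEEEproof}
To exchange two adjacent blocks, cut the left one into $\ell_2$ pieces of length $\ell_1$ and the right one into $\ell_1$ pieces of length $\ell_2$. Then pass each left piece over each right piece. This takes $b$ exchanges of adjacent pieces, each a TDRL of length $\ell_0$, at a total cost of $\eta b^2$. Consequently $d_\alpha(\hat\sigma,\hat\pi)\le\eta b^2\kappa(\sigma,\pi)$ for all $\sigma$ and $\pi$. Taking $\sigma$ to attain the Kemeny score, and using \eqref{eq:kendall}, we get
\[
\eta\sum_i\kappa(\omega,\hat\pi_i)\le\sum_id_\alpha(\omega,\hat\pi_i)\le\sum_id_\alpha(\hat\sigma,\hat\pi_i)\le\eta b^2\Kem .
\]

The opposite inequality follows by a standard averaging argument. Choose one gene from each block, uniformly and independently. The order of the chosen genes in $\omega$ defines a random genome $\sigma'$ over $\Gamma$. Any two genes from different blocks are both chosen with probability $b^{-2}$. Thus
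\[
\Kem\le\mathbb{E}\sum_i\kappa(\sigma',\pi_i)\le b^{-2}\sum_i\kappa(\omega,\hat\pi_i).
\]
\end{IEEEproof}

We collect the results on exact medians in one statement. Its last row was known, by \cite{ChaCheMihRao06} and the results on Kemeny aggregation cited above.

\begin{theorem}\label{th:all}
Fix $\alpha\ge1$ and $k\ge2$. In the following cases, the complexity of finding a median of $k$ genomes under $d_\alpha$ is as stated.
\begin{center}
\begin{tabular}{c|c|c}
\hline
 & $k=2$ & $k\ge3$\\ \hline
$\alpha=1$ & NP-hard & NP-hard\\
$1<\alpha<2$ & (not determined here) & NP-hard\\
$\alpha\ge2$ & polynomial & NP-hard\\ \hline
\end{tabular}
\end{center}
\end{theorem}
\begin{IEEEproof}
The first row follows from Theorem~\ref{th:exact}. For $\alpha>1$, the number $b$ depends only on $\alpha$, and Lemma~\ref{lem:blocks} recovers the Kemeny score from any median in polynomial time. This gives the last column. For $\alpha\ge2$, we have $\alpha^{\ell-2}\ge\lfloor\ell^2/4\rfloor$ for all $\ell\ge2$, so $\eta=\alpha^2$. Exchanges of adjacent genes then attain \eqref{eq:kendall}, and $d_\alpha=\alpha^2\kappa$ is a metric. Hence either of two inputs is a median.
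\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

The unit-cost TDRL median problem is NP-hard for every fixed number of genomes greater than one, and its additive approximability is the logarithm of the approximability of directed feedback vertex set, up to a constant and a polynomial change of input size. With three or more genomes, the median problem is NP-hard for every cost parameter.

Three questions are left unanswered. For $1<\alpha<2$, we do not know the complexity of the median of two genomes, or of the distance itself. We do not know whether the additive error of $1$ in Theorem~\ref{th:desc} can be removed. Finally, our hard instances require $\Theta(\log n)$ mutations. When the number $t$ of mutations per genome is constant and $k$ is fixed, trying all positions of the descents solves the problem in time $n^{O(k2^t)}$. It would be useful to know whether the exponent of $n$ can be made independent of $t$.

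\end{document}
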